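\documentclass[final,3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Distribution of the largest eigenvalue for real Wishart and Gaussian matrices: a short proof without Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiani expressed the distribution function of the largest eigenvalue of a real Wishart matrix as the square root of a determinant whose entries can be computed recursively. We give a short proof of this theorem, and of its analogue for the Gaussian Orthogonal Ensemble (GOE), that uses neither Pfaffians nor de Bruijn's integration formula. The square of the distribution function is an integral over $n$ pairs of variables, and exchanging the two variables of each pair turns it into an $n\times n$ determinant. The exchange argument is the same for even and odd $n$.
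\end{abstract}
\end{frontmatter}

\section{Introduction}

Tests based on the largest eigenvalue of a sample covariance matrix require the distribution of that eigenvalue under the null hypothesis \cite{Mui,Joh}. For complex Gaussian data the cumulative distribution function (CDF) is a determinant of incomplete gamma functions \cite{Kha}.

For real data the classical representation is a Pfaffian \cite{GupRic,ButPai}. Chiani \cite[Theorem 1]{Chi} obtained the CDF in the form $K'\sqrt{\det{\bf A}}$, with a recursion for the entries of ${\bf A}$ that needs no quadrature and no infinite series. His proof quotes two results. De Bruijn's formula \cite{Deb} turns the integral of the joint eigenvalue density into a Pfaffian, and Cayley's theorem turns the square of that Pfaffian into a determinant. No Pfaffian remains in the statement.

The square can also be written as a determinant in a way that does not depend on the parity of the dimension (Lemma \ref{lem} below). That identity is known. Colmenarejo, Galuppi and Micha{\l}ek \cite{CGM} found it for path signatures, and Colmenarejo, Diehl and Sorea \cite{CDS} proved it again using shuffle algebras and representation theory. A discrete version is due to Byun \cite{Byu} and was generalized by Chern et al.\ \cite{Che}; both papers rely on Pfaffians.

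Here we prove the identity directly, by expanding two determinants and exchanging pairs of integration variables. The exchange is, to our knowledge, a new argument for it. Two ideas are borrowed. Integrating against the sign of the ordering of the variables is de Bruijn's starting point. The reduction of two superposed spectra to interlacing ones goes back to Gunson \cite{Gun} and to Forrester and Rains \cite[Lemma 4.1]{ForRai}. Section \ref{sec:comp} compares the proofs.

\medskip\noindent
The paper contains:
\begin{itemize}
\item a proof of Chiani's theorem for real Wishart matrices, for all dimensions, including the constant and the recursion (Theorem \ref{th:wishart});
\item the elementary proof of the identity on which it rests (Lemma \ref{lem});
\item a proof of the corresponding theorem for the GOE (Theorem \ref{th:goe}).
\end{itemize}
The only results we quote are the classical joint densities \eqref{eq:pdf} and \eqref{eq:pdfgoe}, from which \cite{Chi} also starts.

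\medskip
We write $P(a,x)=\Gamma(a)^{-1}\int_0^x t^{a-1}e^{-t}\,dt$ for the regularized incomplete gamma function, and ${\bf 1}\{\cdot\}$ for the indicator of a condition.

\section{Exact distribution of the largest eigenvalue in finite dimension}

\subsection{Real Wishart matrices and the GOE}

Let ${\bf X}$ be a real matrix with independent $\mathcal N(0,1)$ entries, let $n\le m$ be its two dimensions, and put $\alpha=(m-n-1)/2$. The $n$ nonzero eigenvalues of ${\bf W}={\bf X}{\bf X}^T$, listed in increasing order, have joint density \cite[Section 3.2]{Mui}
\begin{equation}\label{eq:pdf}
K\prod_{i=1}^n w_i^{\alpha}e^{-w_i/2}\prod_{i<j}(w_j-w_i),\qquad 0<w_1<\dots<w_n,
\end{equation}
where
\[
K=\frac{\pi^{n^2/2}}{2^{nm/2}\,\Gamma_n(m/2)\,\Gamma_n(n/2)},\qquad
\Gamma_n(a)=\pi^{n(n-1)/4}\prod_{i=1}^n\Gamma\Big(a-\frac{i-1}{2}\Big).
\]

A GOE matrix is an $n\times n$ real symmetric matrix whose entries on and above the diagonal are independent, $\mathcal N(0,1)$ on the diagonal and $\mathcal N(0,1/2)$ above it. Its ordered eigenvalues have joint density \cite{Meh}
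\begin{equation}\label{eq:pdfgoe}
K_{GOE}\prod_{i=1}^n e^{-w_i^2/2}\prod_{i<j}(w_j-w_i),\qquad w_1<\dots<w_n,
\end{equation}
where $K_{GOE}=[2^{n/2}\prod_{i=1}^n\Gamma(i/2)]^{-1}$.

In both cases $F(x)$ denotes the probability that the largest eigenvalue is at most $x$. We set $N=n$ for even $n$ and $N=n+1$ for odd $n$.

\begin{theorem}[Chiani]\label{th:wishart}
Let $x>0$, $\alpha_i=\alpha+i$, $\gamma_i=\Gamma(\alpha_i)$, $p_i=P(\alpha_i,x/2)$, and
\[
I(a,b;y)=\frac1{\Gamma(a)}\int_0^y t^{a-1}e^{-t}P(b,t)\,dt .
\]
Let ${\bf A}$ be the $N\times N$ skew-symmetric matrix with
\[
a_{i,j}=I(\alpha_j,\alpha_i;x/2)-I(\alpha_i,\alpha_j;x/2),\qquad 1\le i,j\le n,
\]
and, if $n$ is odd, with $a_{i,n+1}=2^{-\alpha_{n+1}}p_i/\gamma_{n+1}$ for $1\le i\le n$. Then for the Wishart matrix ${\bf W}$
\begin{equation}\label{eq:main}
F(x)=K'\sqrt{\det{\bf A}},\qquad K'=K\,2^{\alpha N+N(N+1)/2}\prod_{k=1}^N\Gamma(\alpha+k).
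\end{equation}
The entries can be computed in finitely many steps from powers, exponentials and the error function. Namely, $a_{i,i}=0$ and
\begin{equation}\label{eq:arec}
a_{i,j+1}=a_{i,j}+p_i(p_{j+1}-p_j)+\frac{2q_{i+j}}{\gamma_i\gamma_{j+1}},\qquad 1\le i\le j<n,
\end{equation}
where $q_\ell=2^{-(2\alpha+\ell)}\Gamma(2\alpha+\ell)P(2\alpha+\ell,x)$. All the values of $P$ that occur follow from $P(1,t)=1-e^{-t}$, $P(1/2,t)=\erf\sqrt t$ and
\begin{equation}\label{eq:Prec}
P(a+1,t)=P(a,t)-\frac{t^ae^{-t}}{\Gamma(a+1)},\qquad a>0.
\end{equation}
\end{theorem}

The form \eqref{eq:arec} of the recursion is credited in \cite{Chi} to R.~Kan. We first prove the identity that does the work.

\begin{lemma}\label{lem}
Let $\phi_1,\dots,\phi_n$ be integrable real functions on an interval $D$. With all variables ranging over $D$, put
\[
J=\int_{w_1<\dots<w_n}\det[\phi_i(w_j)]\,d{\bf w},\qquad
b_{i,j}=2\iint_{s<t}\phi_i(s)\phi_j(t)\,ds\,dt ,
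\]
and let ${\bf B}=[b_{i,j}]$. Then $J^2=\det{\bf B}$.
\end{lemma}

\begin{proof}
For ${\bf s},{\bf t}\in D^n$ put
\[
\eps({\bf s})=\prod_{i<j}\sgn(s_j-s_i),\qquad d\mu=\prod_{i=1}^n\phi_i(s_i)\phi_i(t_i)\,ds_i\,dt_i .
\]
Ties form a null set, which we discard. Let $\rho_k$ be the rank of $s_k$ among the $2n$ numbers $s_1,\dots,s_n,t_1,\dots,t_n$, the smallest having rank $1$. Let $E_k$ be the set on which $\rho_1,\dots,\rho_k$ are all odd, with $E_0=D^{2n}$, and let
\[
L_k=\int_{E_k}\eps({\bf s})\eps({\bf t})\,d\mu .
\]
The lemma follows from three equalities.

\smallskip\noindent
(i) $J^2=L_0$. Expand the determinant in $J$, and in the term of a permutation $\sigma$ put $s_i=w_{\sigma(i)}$. Then $\sgn\sigma=\eps({\bf s})$ and the $n!$ regions fill $D^n$, so $J=\int_{D^n}\eps({\bf s})\prod_i\phi_i(s_i)\,d{\bf s}$. Now square.

\smallskip\noindent
(ii) $\det{\bf B}=2^nL_n$. Since $\prod_i b_{i,\sigma(i)}=2^n\int\prod_i{\bf 1}\{s_i<t_{\sigma(i)}\}\,d\mu$, we have
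\[
\det{\bf B}=2^n\int_{D^{2n}}\det[{\bf 1}\{s_i<t_j\}]\,d\mu .
\]
Sorting the rows by $s_i$ and the columns by $t_j$ produces the factor $\eps({\bf s})\eps({\bf t})$. Read the $2n$ numbers in increasing order. An initial $t$ gives a zero column, two consecutive $s$'s give equal rows, and two consecutive $t$'s give equal columns. The only remaining pattern is $s,t,s,t,\dots,s,t$, which defines $E_n$. There the sorted matrix is triangular with unit diagonal.

\smallskip\noindent
(iii) $L_{k-1}=2L_k$ for $1\le k\le n$. Exchange $s_k$ and $t_k$. This preserves $\mu$ and $E_{k-1}$. If $d$ of the other numbers lie between $s_k$ and $t_k$, then each of them reverses one factor of $\eps({\bf s})\eps({\bf t})$, no other factor changes, and $\rho_k$ changes by $\pm(d+1)$. Thus $(-1)^{\rho_k}\eps({\bf s})\eps({\bf t})$ changes sign, and its integral over $E_{k-1}$ is zero. That integral equals $(L_{k-1}-L_k)-L_k$.
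\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wishart}]
Apply the lemma on $D=(0,x/2)$ to the gamma densities $\phi_i(t)=t^{\alpha_i-1}e^{-t}/\gamma_i$. Then $\int_D\phi_i=p_i$ and $b_{i,j}=2I(\alpha_j,\alpha_i;x/2)$. Write $\prod_{i<j}(w_j-w_i)=\det[w_j^{i-1}]$ in \eqref{eq:pdf} and rescale the variables by $2$. This gives $F(x)=CJ$, and hence
\begin{equation}\label{eq:B}
F(x)=C\sqrt{\det{\bf B}},\qquad C=K\prod_{i=1}^n2^{\alpha_i}\gamma_i .
\end{equation}

It remains to rewrite \eqref{eq:B} in terms of ${\bf A}$. Splitting $D^2$ along its diagonal gives
\begin{equation}\label{eq:sym}
b_{i,j}+b_{j,i}=2p_ip_j .
\end{equation}
So ${\bf B}={\bf A}_0+{\bf p}{\bf p}^T$, where ${\bf p}=(p_1,\dots,p_n)^T$ and ${\bf A}_0=({\bf B}-{\bf B}^T)/2$ is the leading $n\times n$ block of ${\bf A}$. By row operations, followed by linearity in the last row,
\begin{equation}\label{eq:border}
\det{\bf B}=\det\begin{pmatrix}{\bf A}_0&{\bf p}\\-{\bf p}^T&1\end{pmatrix}
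=\det{\bf A}_0+\det\begin{pmatrix}{\bf A}_0&{\bf p}\\-{\bf p}^T&0\end{pmatrix}.
\end{equation}
A skew-symmetric matrix of odd order has determinant zero, so only the term of order $N$ survives. For even $n$ this term is $\det{\bf A}$, and $K'=C$. For odd $n$ it is $c^2\det{\bf A}$ with $c=2^{\alpha_{n+1}}\gamma_{n+1}$, and $K'=cC$. This proves \eqref{eq:main}.

Finally, \eqref{eq:Prec} is an integration by parts. Take $a=\alpha_j$ in it, multiply by $2\phi_i(t)$ and integrate over $D$. Since $\int_0^{x/2}t^{\alpha_i+\alpha_j-1}e^{-2t}\,dt=q_{i+j}$, we get
\begin{equation}\label{eq:brec}
b_{j+1,i}=b_{j,i}-\frac{2q_{i+j}}{\gamma_i\gamma_{j+1}} .
\end{equation}
By \eqref{eq:sym} we have $a_{i,j}=p_ip_j-b_{j,i}$, so \eqref{eq:brec} is \eqref{eq:arec}. The first argument of $P$ in each $p_i$ and $q_{i+j}$ is a positive multiple of $1/2$. It is therefore reached from $1/2$ or $1$ by \eqref{eq:Prec}.
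\end{proof}

One can also compute with \eqref{eq:B} directly, and then the parity of $n$ plays no role. Algorithm \ref{alg} is this variant of the algorithm in \cite{Chi}. It builds ${\bf B}$ in $O(n^2)$ operations from the $p_\ell$, $q_\ell$ and $\gamma_\ell$.

\begin{algorithm}[h]
\caption{Evaluation of $F(x)$ for a real Wishart matrix}\label{alg}
\begin{algorithmic}
\STATE Compute $p_\ell,\gamma_\ell$ for $1\le\ell\le n$ and $q_\ell$ for $2\le\ell\le 2n-2$, using \eqref{eq:Prec}
\FOR{$i=1$ to $n$}
  \STATE $b_{i,i}=p_i^2$
  \FOR{$j=i$ to $n-1$}
    \STATE $b_{j+1,i}=b_{j,i}-2q_{i+j}/(\gamma_i\gamma_{j+1})$
    \STATE $b_{i,j+1}=2p_ip_{j+1}-b_{j+1,i}$
  \ENDFOR
\ENDFOR
\RETURN $C\sqrt{\det{\bf B}}$
\end{algorithmic}
\end{algorithm}

The functions in Lemma \ref{lem} may change sign, so the same proof covers the GOE \cite[Theorem 2]{Chi}.

\begin{theorem}[Chiani]\label{th:goe}
For real $x$ and integers $i,j\ge1$ let
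\[
\psi(j,x)=\frac1{\Gamma(j/2)}\int_{-\infty}^xt^{j-1}e^{-t^2/2}\,dt,\qquad
I_G(i,j;x)=\frac1{\Gamma(i/2)}\int_{-\infty}^xt^{i-1}e^{-t^2/2}\psi(j,t)\,dt .
\]
Let ${\bf A}$ be the $N\times N$ skew-symmetric matrix with $a_{i,j}=I_G(j,i;x)-I_G(i,j;x)$ for $1\le i,j\le n$ and, if $n$ is odd, with $a_{i,n+1}=\psi(i,x)/\Gamma((n+1)/2)$ for $1\le i\le n$. Then for the GOE
\begin{equation}\label{eq:goe}
F(x)=K_{GOE}\prod_{k=1}^N\Gamma(k/2)\,\sqrt{\det{\bf A}} .
\end{equation}
The entries are obtained by a finite recursion from the values
\begin{equation}\label{eq:psi}
\psi(j,x)=2^{j/2-1}\big(\sgn(x)^jP(j/2,x^2/2)-(-1)^j\big).
\end{equation}
\end{theorem}

\begin{proof}
Apply the lemma on $D=(-\infty,x)$ to $\phi_i(t)=t^{i-1}e^{-t^2/2}/\Gamma(i/2)$. Now $p_i=\int_D\phi_i=\psi(i,x)$ and $b_{i,j}=2I_G(j,i;x)$. By \eqref{eq:pdfgoe},
\[
F(x)=K_{GOE}\prod_{k=1}^n\Gamma(k/2)\,\sqrt{\det{\bf B}} .
\]
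Equations \eqref{eq:sym} and \eqref{eq:border} hold unchanged. They give \eqref{eq:goe} as before, with $c=\Gamma((n+1)/2)$ for odd $n$.

Formula \eqref{eq:psi} follows on splitting the integral at $0$ and substituting $u=t^2/2$. With the convention $\psi(0,t)=0$, integration by parts gives
\[
\psi(i+2,t)=2\psi(i,t)-\frac{t^ie^{-t^2/2}}{\Gamma(i/2+1)},\qquad i\ge0 .
\]
Multiplying by $2\phi_j(t)$ and integrating over $D$, we obtain, with $b_{0,j}=0$,
\begin{equation}\label{eq:goerec}
b_{i+2,j}=2b_{i,j}-\frac{2^{1-(i+j)/2}\,\Gamma((i+j)/2)}{\Gamma(i/2+1)\,\Gamma(j/2)}\,\psi(i+j,\sqrt2\,x),\qquad i\ge0,\ j\ge1 .
\end{equation}
Starting from $b_{1,1}=p_1^2$, this fills the first column of ${\bf B}$. Then \eqref{eq:sym} gives the first row, and \eqref{eq:goerec} fills the other columns. Finally $a_{i,j}=b_{i,j}-p_ip_j$.
\end{proof}

\subsection{Explicit expressions in small dimension}

For a Wishart matrix with $n=2$ we have $a_{1,2}=J$, so $F(x)=Ca_{1,2}$. A single step of \eqref{eq:arec} gives, for $m=2$ (where $C=\pi/2$),
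\[
F(x)=1-e^{-x}-\sqrt{\pi x/2}\;e^{-x/2}\erf\sqrt{x/2},
\]
and for $m=5$ (where $C=8/3$),
\[
F(x)=1-\tfrac13x^2e^{-x/2}-\big(1+x+\tfrac16x^2\big)e^{-x}.
\]
As a check in odd dimension, take $n=m=3$ and let $x\to\infty$. Then $p_i\to1$, and \eqref{eq:arec} gives
\[
(a_{1,2},a_{1,3},a_{2,3})\to\Big(\frac2\pi,\frac8{3\pi},\frac4{3\pi}\Big).
\]
Hence $\det{\bf B}\to(2/(3\pi))^2$. Since $C=3\pi/2$, formula \eqref{eq:B} gives $F(x)\to1$, as it must.

\section{Comparison with earlier proofs}\label{sec:comp}

Written out in full, the proof in \cite{Chi} needs the Pfaffian, as a signed sum over perfect matchings, and its behavior under permutations of the indices. It needs de Bruijn's representation of $\eps({\bf s})$ as a Pfaffian, with an extra index when $n$ is odd. It also needs Cayley's theorem, which requires its own argument, such as the decomposition of permutations into pairs of matchings in \cite{Ste}. The proof in \cite{Byu} has the same ingredients, with Okada's minor summation formula in place of de Bruijn's.

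Steps (i)--(iii) above replace all of this, using only Fubini's theorem and the definition and row properties of the determinant. Parity enters once, in the standard identity \eqref{eq:border} (compare \cite[Proposition 2.3]{Ste} and \cite[Corollary on rank-one symmetric perturbations, Section 5.1]{Che}). That step serves only to put the answer in the skew-symmetric form of \cite{Chi}.

The closest earlier routes that avoid Pfaffians are \cite{CDS} and \cite{ForRai}. The first works in the shuffle algebra and uses representation theory. The second proves, for $u_1<\dots<u_{2n}$ and with $\Delta$ the Vandermonde product, that
\[
\sum_{|S|=n}\Delta(u_S)\Delta(u_{S^c})=2^n\Delta(u_1,u_3,\dots,u_{2n-1})\,\Delta(u_2,u_4,\dots,u_{2n}).
\]
For the two ensembles considered here, this is the pointwise counterpart of $L_0=2^nL_n$. It is proved there by antisymmetry under $u_i\leftrightarrow u_{i+2}$, a degree count, and an induction that determines the constant. In step (iii) we exchange instead the two variables that carry the same function $\phi_k$. No polynomial structure is then needed, and each exchange supplies one factor $2$.

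Lemma \ref{lem} determines $J$ only up to sign, so it gives less than de Bruijn's formula for general $\phi_i$. Nothing is lost in Theorems \ref{th:wishart} and \ref{th:goe}, where $J$ is a positive multiple of a probability.

\end{document}
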